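# Ferroelectric Order of Randomly Frozen Ising Dipoles in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Ayton, Gingras and Patey concluded from simulations of at most 864 particles that Ising dipoles frozen at amorphous positions become ferroelectric. Here the existence of such a phase is proved for an infinite system. The particles are penetrable and interact as point dipoles outside a soft core, with the complete Ewald sum and conducting boundary conditions. Their positions are those of an ideal gas whose particle number is fixed in cells of any prescribed size. At high density $\rho$, the polarization is almost saturated at temperatures as high as $T_{\rm MF}/(C\ln\rho)$, where $T_{\rm MF}$ is the transition temperature of reaction field theory. The system is paraelectric above $CT_{\rm MF}$. Thus dipolar forces alone can polarize a solid that has no short-range structure.

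## I. Introduction

The discovery of ferroelectric dipolar liquids in simulations [1] raised the question of whether polar order needs favorable local packing. Zhang and Widom [2] argued that it does not. Their mean field theory predicts that dipoles frozen at uncorrelated positions order above a critical density, and a related local field theory is given in Ref. [3].

Ayton, Gingras and Patey [4] tested this prediction on frozen soft-sphere configurations. They found ferroelectric order for Ising dipoles and glassy freezing for XY and XYZ dipoles. The most detailed later study of the Ising case known to us is that of Alonso *et al.* [5]. With up to 1728 particles, they place the onset of order at a volume fraction of 0.160(5). All of this evidence rests on mean field approximations or on extrapolation in system size.

The rigorous results that we know of do not decide the question. Thermodynamic limits have been constructed for dipolar systems [6]. Staggered order has been proved for dipoles on a cubic lattice [7], using a reflection symmetry that frozen disorder destroys. Proofs of order in amorphous or random-field magnets [8,9] assume summable ferromagnetic couplings. Dipolar couplings take both signs and are not absolutely summable.

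In this paper we prove ferroelectric order for randomly frozen dipoles with no truncation of the interaction and no exchange term. The main difficulty is that reversing a large domain also reverses all the small excitations inside it. The resulting electrostatic energy could be proportional to the volume of the domain. We show that it is small compared with the energy of the domain wall.

Several tools are borrowed. These are multiscale contours in the manner of Fröhlich and Spencer [10], duplicate spin variables [11], the Gaussian decoupling used by Bauerschmidt and Bodineau [12], and Talagrand's transport inequality [13]. High density plays the role that long range plays in Kac models [14].

The model and the result are stated in Section II. Section III separates a configuration into islands and walls, and Section IV bounds the energy of the walls. The response and the fluctuations of the islands are treated in Sections V and VI. The proof is completed in Section VII, and its scope is discussed in Section VIII.

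## II. The Model and Its Temperature-Density Phase Diagram

A periodic cube of integer side $L$ is divided into unit cells. In each cell, $\rho$ particles are placed independently and uniformly. Their positions $X=(x_i)$ are then frozen, and $N=\rho L^3$. The mean density is uniform. The pair distribution function equals $1$ for points in different cells and $1-1/\rho$ within a cell.

Particle $i$ carries the dipole $\mu s_i\hat z$, with $s_i=\pm1$. The Ewald interaction with conducting boundaries is the periodic kernel $G$ with Fourier multiplier

$$\hat G(k)=4\pi\left(\tfrac13-\kappa\right),\qquad \kappa=k_z^2/k^2,\qquad \kappa(0)=0. \tag{1}$$

The $k=0$ term is the reaction field. Away from the origin, $G$ is harmonic and $|G(x)|\le C|x|^{-3}$. We also write $G$ for the corresponding convolution operator.

The core is described by a smooth radial probability density $\phi$, with $\phi(0)>0$ and support in $|x|\le\sigma$. Here $\sigma\le1$ is arbitrary, so the cells may be as large as desired compared with the core. The energy is

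$$-\frac{\mu^2}{2}\sum_{i,j}J(x_i-x_j)s_is_j,\qquad J=G*\phi . \tag{2}$$

In infinite space,

$$J=f(r)\,\frac{3\cos^2\vartheta-1}{r^3},\qquad f(r)=\int_{|y|<r}\phi-\frac{4\pi}{3}r^3\phi(r).$$

Hence $J$ is exactly the point dipole interaction for $r\ge\sigma$, and its angular average vanishes at every distance. If $\phi$ is a uniform ball with a slightly rounded edge, $f$ is a rounded step at $\sigma$. This corresponds to the excluded sphere of Ref. [2].

Let $P=N^{-1}|\sum_i s_i|$, and let $k_BT_{\rm MF}=4\pi\rho\mu^2/3$. The latter is Eq. (15) of Ref. [4] for Ising dipoles.

**Theorem.** *For each $\phi$ there are constants $C_0$ and $\rho_0$ such that the following statements hold for every integer $\rho\ge\rho_0$.*

*(a) If $C_0\ln\rho\le T_{\rm MF}/T\le\exp(\rho^{1/12})$, then*

$$\lim_{L\to\infty}{\rm Prob}\left(P\ge1-\rho^{-10}\right)=1 .$$

*The probability refers to the frozen positions and to the zero-field Gibbs distribution of the spins at those positions.*

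*(b) If $T\ge C_0T_{\rm MF}$, the thermal average of $P^2$ is at most $2/N$ for every $X$.*

The density and temperature are held fixed as $L\to\infty$.

Below, $C$ and $c$ denote positive constants depending only on $\phi$. We take $\rho$ large, and then $L$ large. For vectors indexed by particles we write

$$(f,g)=\rho^{-1}\sum_i f_ig_i,\qquad \|f\|^2=(f,f),\qquad (Jf)_i=\rho^{-1}\sum_jJ(x_i-x_j)f_j .$$

The norm of $L^2(\Omega)$ is written $\|\cdot\|_\Omega$. The Gibbs distribution is $\pi_X\propto e^{-\beta\mathcal E}$, where

$$\mathcal E(s)=\tfrac12(1,J1)-\tfrac12(s,Js),\qquad \beta=\frac{3\rho\,T_{\rm MF}}{4\pi T}.$$

Uniformly in $L$,

$$|\nabla^pJ(x)|\le C(1+|x|)^{-3-p},\qquad p=0,1,2. \tag{3}$$

The joint average over positions and spins is $\mathbb E$. Entropy, mutual information and relative entropy are denoted by $H$, $I$ and ${\rm KL}$.

## III. Islands and Walls

Two particles are *adjacent* if their cells coincide or touch. A cell is *mixed* if one of its particles is adjacent to an opposite spin. A *contour* is a connected component of the mixed cells.

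A contour of small diameter can be erased in the usual Peierls manner. Give an adjacent pair the sign $s_is_j$ if both cells belong to the contour, and $+1$ otherwise. These signs multiply to $+1$ around every triangle. They therefore come from a spin configuration that equals $+1$ outside the bounding box of the contour. Multiplying $s$ by this configuration erases that contour and changes no other.

Introduce the lengths

$$\ell_0=\beta^{10},\qquad \ell_{n+1}=\ell_n^{30},\qquad r_n=600\,\ell_n,\qquad d_n=\ell_{n+1}/600,$$

and let $n_*$ be the largest $n$ with $\ell_n\le L$.

Start with all mixed cells, and perform the following step for $n=0,\dots,n_*-1$. Link any two remaining cells whose centers are at most $d_n$ apart. If a linked component can be covered by at most 60 balls of radius $\ell_n$ centered at its own cells, call it an *island of level $n$* and remove it. Let $Y_n$ be the set of the centers of these balls.

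The cells left at the end form the set $\Gamma$, which we call the *walls*. Erasing the contours in the islands gives a factorization

$$s=t\,\hat s .$$

The mixed cells of $t$ are exactly $\Gamma$. The configuration $\hat s$ consists of the islands in a sea of plus spins.

For $r=1,2,4,\ldots<2L$, let $\mathcal N_r$ be the number of dyadic cubes of side $r$ that contain a cell of $\Gamma$. Put $\mathcal N=\sum_r\mathcal N_r$.

**Lemma 1.** *(i) The minus spins of $\hat s$ lie in cells contained in the balls $B(y,r_n)$, $y\in Y_n$. These centers are farther than $d_n$ from the cell centers of $\Gamma$, and a ball of radius $d_n/3$ contains at most 60 of them. The fraction of minus spins in $\hat s$ is at most $1/\ell_0$.*

*(ii) Either $\Gamma$ is empty or $|\Gamma|\ge60^{n_*}$. Moreover, for $m\le n_*$,*

$$\mathcal N\le C|\Gamma|\ln\beta,\qquad \sum_{r\ge\ell_m}\mathcal N_r\le C2^{-m}|\Gamma|\ln\beta. \tag{4}$$

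*Proof.* A contour in an island of level $n$ has diameter at most $60(2\ell_n+2)$. Such islands are separated by more than $d_n$ from each other and from $\Gamma$. The fraction of minus spins is thus at most $C\sum_n(r_n/d_n)^3$. This gives (i).

For (ii), let $\nu_n$ be the largest number of cells of $\Gamma$ with mutual distances exceeding $\ell_n$. The level-$n$ component of a cell $x\in\Gamma$ lies entirely in $\Gamma$ and is not an island. Starting from $x$, repeatedly choose a cell of this component that is outside the $\ell_n$-balls around the earlier choices but within $d_n$ of one of them. This produces 61 cells with mutual distances exceeding $\ell_n$, all within $\ell_{n+1}/5$ of $x$.

It follows that $\nu_{n+1}\le\nu_n/60$, and so $\nu_n\le60^{-n}|\Gamma|$ for $n\le n_*$. For $r\ge\ell_n$ we have $\mathcal N_r\le C\nu_n$. There are at most $C30^n\ln\beta$ dyadic scales below $2\ell_{n+1}$, and summation gives Eq. (4). ∎

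The set $\Gamma$ can be encoded by listing, for each occupied dyadic cube, which of its eight subcubes are occupied. Hence

$$H(\Gamma)\le C(1+\mathbb E\mathcal N). \tag{5}$$

The same bound holds for the list of occupied cubes of side $r$, with only the scales $r$ and above counted in $\mathcal N$.

## IV. Wall Energies in Randomly Frozen Systems

Divide each cell into $\rho$ sets of equal volume, one for each particle. For $y$ in the set of particle $i$, put $x(y)=x_i$, $t(y)=t_i$ and $\delta(y)=x(y)-y$. Then $|\delta|\le\sqrt3$, and particle sums become integrals. By Eq. (3), replacing $x(y)$ by $y$ changes the kernel $J$ by an integrable amount. In particular, $\|J\|\le C$ for every $X$.

Fix a small $a>0$. Call a cell *regular* if it can be divided so that $|\delta|\le a$, and divide regular cells in this way. Cells are irregular independently, with

$${\rm Prob}(\text{a given cell is irregular})\le e^{-2c_1\rho},\qquad c_1=c_1(a)>0. \tag{6}$$

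To see this, split the cell into subcubes of diameter less than $a/2$. By Hoeffding's inequality, their particle fractions are all close to their volumes, apart from an event of exponentially small probability. Small shifts of the dividing planes, made one coordinate at a time, then make the volumes equal to the fractions.

We measure the size of the walls by

$$D=\iint\phi(y-y')\,[1-t(y)t(y')],\qquad Q=\sum_k\kappa\,|t_k|^2,\qquad \mathcal D=D+Q,$$

where $t_k$ are the orthonormal Fourier coefficients of $t(y)$. Here $D$ is a wall area and $Q$ is a depolarization energy.

The function $d(z)=\int[1-t(y)t(y+z)]\,dy$ is subadditive, and $\phi\ge c$ near the origin. Therefore

$$d(z)\le C(1+|z|)D. \tag{7}$$

Let $N_{\min}$ be the number of spins of $t$ that are in the minority in their own cell. The 27 cells around a mixed cell contain a minority volume of at least $1/\rho$. Integrating Eq. (7) over $|z|\le6$ thus gives

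$$|\Gamma|+N_{\min}\le C\rho D. \tag{8}$$

**Lemma 2.** *For a suitable $a$ depending only on $\phi$,*

$$\mathcal E(t)\ge c\mathcal D-CN_{\rm irr},$$

*where $N_{\rm irr}$ is the number of irregular cells within a distance $C$ of $\Gamma$.*

*Proof.* We have

$$\mathcal E(t)=\tfrac12\iint J(x(y)-x(y'))\,[1-t(y)t(y')].$$

If $\delta$ is set to zero, this becomes

$$\mathcal E_0=\frac{2\pi}{3}\sum_k\left[(1-\kappa)(1-\hat\phi)+\kappa(1+2\hat\phi)\right]|t_k|^2 .$$

Since $\phi$ is radial, $\hat\phi\ge\min_x(\sin x)/x>-1/4$. The bracket is therefore at least $(1-\hat\phi)/5+\kappa/4$, and $\mathcal E_0\ge c\mathcal D$.

To restore $\delta$, write $J=(4\pi/3)\phi+\partial_z^2V$, where $V$ is the periodic Coulomb potential of $\phi$. A smooth dyadic partition of $V$ gives

$$J=J_<+\sum_{r\ge R}J_r,\qquad J_r=\partial_z^2V_r .$$

Here $J_<$ has range $CR$ and bounded gradient. The piece $V_r$ has range $Cr$ and satisfies $|\nabla^pV_r|\le Cr^{-1-p}$. By Eq. (7), the error due to $J_<$ is at most $CaR^4D+CR^3N_{\rm irr}$.

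Expand $J_r$ in $\delta(y)-\delta(y')$. The second-order remainder contributes at most $Cr^{-5}\cdot r^3\cdot rD=CD/r$. Since $\nabla J_r$ is odd, the first-order term is

$$-\int t\,\delta\cdot F_r,\qquad F_r=\nabla J_r*t .$$

From $|k|^3|\hat V_r|\le C/r$ we obtain $\int|F_r|^2\le CQ/r^2$.

Tile the box with cubes $q$ of side comparable to $r$. Let $q^*$ be $q$ enlarged by the range of $J_r$, and let $D_q$ be the part of $D$ coming from $q^*\times q^*$. The minority volume in $q^*$ is at most $C(D_q+D_q^{3/2})$. Indeed, replace $t$ by its majority sign on cubes of a small fixed size. This changes a volume at most $CD_q$ and leaves an interface of area at most $CD_q$, to which the isoperimetric inequality applies. Since $\nabla J_r$ has zero integral,

$$\int_q|F_r|\le C(D_q+D_q^{3/2})/r .$$

The cubes with $D_q\le r^{3/2}$ therefore contribute at most $Cr^{-1/4}D$ to $\int|F_r|$. The others have total volume at most $Cr^{3/2}D$. By the Schwarz inequality they contribute at most $Cr^{-1/4}(DQ)^{1/2}$.

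Summing over $r$,

$$|\mathcal E(t)-\mathcal E_0|\le C(R^{-1/4}+aR^4)\mathcal D+CR^3N_{\rm irr}.$$

We choose $R$ large and then $a$ small. ∎

We next include the interaction between walls and islands. Let $\eta=(1-\hat s)/2$, and let $\epsilon\le1/\ell_0$ be the expected fraction of minus spins in $\hat s$. Let $\zeta$ equal 1 in cells farther than 3 from $\Gamma$, and 0 elsewhere. The fluctuation of the island density, and its smeared form, are

$$v=\zeta(\eta-\epsilon)=\eta-\epsilon\zeta,\qquad \tilde v(x)=\rho^{-1}\sum_iv_i\,\phi(x-x_i).$$

Let $U$ be the complement of the closed cells of $\Gamma$. Let $U_1$ be the set of points farther than 1 from them; it contains the support of $\tilde v$. Define $w$ as the orthogonal projection of $\tilde v$ onto the harmonic functions in $L^2(U)$. Only this part of the fluctuation couples to the walls.

**Lemma 3.** $\quad\mathcal E(s)-\mathcal E(\hat s)\ge c\mathcal D-CN_{\rm irr}-C\|w\|_U^2 .$

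*Proof.* The left side equals $\frac12(\hat s,K\hat s)$, with $K=J-tJt$. For a particle vector $b$, define

$$\Phi_b(x)=\rho^{-1}\sum_jJ(x-x_j)\,[1-t(x)t_j]\,b_j .$$

This function is harmonic in $U$, because $t$ is locally constant there and the nearby sources drop out. The mean value property gives $(v,Kb)=\int\tilde v\,\Phi_b=\int_Uw\,\Phi_b$.

Similarly, the bounded symmetric operator $\mathcal K=G-tGt$ maps every $L^2$ function to one that is harmonic in $U$. Hence

$$(v,Kv)=\int\tilde v\,\mathcal K\tilde v=\int w\,\mathcal Kw\ge-C\|w\|_U^2 .$$

If $\delta=0$, then $\Phi_1=t\,[\hat J(0)t-J*t]$, whose squared norm is at most $C\mathcal D$. By Eqs. (3) and (7), restoring $\delta$ changes the norm by at most

$$C\int(1+|z|)^{-4}d(z)^{1/2}dz\le CD^{1/2}.$$

The same argument applies to the particle vector $K1$. Thus both $\|\Phi_1\|_U$ and $\|K1\|$ are at most $C\mathcal D^{1/2}$.

Now write $\hat s=b-2v$, with $b=(1-2\epsilon)+2\epsilon(1-\zeta)$. By Eq. (8), $\|\epsilon(1-\zeta)\|^2\le C\epsilon^2\rho\mathcal D$, and $\epsilon^2\rho$ is arbitrarily small. Therefore $\|\Phi_b\|_U\le C\mathcal D^{1/2}$, and Lemma 2 gives $\frac12(b,Kb)\ge c\mathcal D-CN_{\rm irr}$. The cross term is at most $C\mathcal D^{1/2}\|w\|_U$ and is absorbed by Young's inequality. ∎

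## V. Dielectric Response of Sparse Islands

In this section $u$ is a vector of Ising spins. An *applied field* means a factor $e^{(g_0,u)}$ in the probability weight, with $g_0$ arbitrary.

**Lemma 4.** *Divide the spins into independent blocks $\alpha$, each with at most $\rho V$ spins. Let $\xi_\alpha$ be a linear function of $u_\alpha$ with values in a Hilbert space and with operator norm at most $C_1$, where $C_1\ge1$. Suppose that each block, in every applied field, satisfies*

$$\|{\rm Cov}(\xi_\alpha,(g,u_\alpha))\|\le\chi\|g\|\quad\text{for all }g,$$

*where $\chi\le1$. Couple the blocks by a factor $\exp\frac12\langle\xi,M\xi\rangle$, with $M\ge0$. Let $\omega$ be a positive weight that is constant on each block. If $\|M\|$ and $\|\omega M\omega^{-1}\|$ are at most $1/(2C_1\chi)$, then in every applied field*

$$\|\omega\,{\rm Cov}(\xi,(g,u))\|\le2\chi\|\omega g\|,\qquad \|{\rm Cov}(u,(g,u))\|\le(V+1)\|g\| .$$

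*Proof.* We may restrict each Hilbert space to the finite-dimensional range of $\xi_\alpha$. Introduce a Hubbard-Stratonovich field $\psi$ with covariance $M$. Given $\psi$, the blocks are independent. Let $m(\psi,g)$ be the conditional mean of $\xi$ in the applied field $g$. The distribution of $\psi$ is stationary for

$$d\psi=[-\psi+Mm(\psi,g)]\,d\tau+(2M)^{1/2}dW_\tau .$$

Run this equation for two fields differing by $\Delta g$, with the same initial point and the same noise. The hypothesis on the blocks gives

$$\|\omega\Delta m\|\le C_1\chi\|\omega\Delta\psi\|+\chi\|\omega\Delta g\|,$$

while

$$\Delta\psi(\tau)=\int_0^\tau e^{-(\tau-\tau')}M\Delta m\,d\tau' .$$

Hence $\|\omega\Delta m\|\le2\chi\|\omega\Delta g\|$ at all times. With $\omega=1$ we also get $\|\Delta\psi\|\le\|\Delta g\|$. The conditional means of $u$ then differ by at most $V\|\Delta g\|+\chi\|\Delta\psi\|$. Taking long-time averages and letting $\Delta g\to0$ proves both bounds. ∎

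Put

$$R_n=\ell_n^{20},\qquad R_n'=\ell_n^{21},\qquad \chi=1/\ell_0 .$$

A family of centers $(Y_n)_{n<n_*}$ is *sparse* if every ball of radius $d_n/3$ contains at most 120 points of $Y_n$. Consider a set of particles, each assigned to a center $y\in Y_n$ whose ball $B(y,r_n)$ contains its cell. Let $J$ and $J'$ be the coupling matrices for two sets of positions $X$ and $X'$. Give the spins of these particles the weight

$$\exp\left\{\tfrac12\beta\,(u,(J+J')u)+(g_0,u)\right\}. \tag{9}$$

For a function $h$, we write $h(X)$ for the vector with components $h(x_i)$.

**Lemma 5.** *Suppose the centers are sparse, and $h$ is harmonic in an open set $\Omega_*$ containing all the balls $B(y,R_n')$, $y\in Y_n$. Then for all $g_0$ and $g$,*

$$|{\rm Cov}((h(X'),u),(g,u))|\le\chi\,\|h\|_{\Omega_*}\|g\| .$$

*Proof.* **Geometry.** A *domain of level $n$* is a connected component of

$$\bigcup_{y\in Y_n}B(y,R_n)\ \cup\ \bigcup_{l<n}\ \bigcup_{y\in Y_l}B(y,R_l')$$

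that meets $Y_n$. Its particles are those assigned to the centers of level at most $n$ that it contains.

By induction on $l$, the components formed by the primed balls of levels at most $l$ have diameter at most $CR_l'$. Indeed, the lower components at most double the radius of a ball of level $l$, and sparseness forbids a connected cluster of 121 such enlarged balls. For the same reason, a domain $\Omega$ of level $n$ has at most 120 centers in $Y_n$ and diameter at most $CR_n$.

If a domain of level $l<n$ meets $\Omega$, then the balls $B(y,R_l')$ around its level-$l$ centers lie in $\Omega$. Domains are therefore nested or disjoint. The particles of $\Omega$ consist of its *core*, assigned to $Y_n$, and the particles of its maximal subdomains $\Omega_\alpha$.

Let $\mathcal H(\Omega)$ be the space of pairs $(h,h')$ of harmonic functions in $L^2(\Omega)$. Define $\xi_\Omega\in\mathcal H(\Omega)$ by

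$$\langle\xi_\Omega,(h,h')\rangle=(u,\,h(X)+h'(X')),$$

where the sum runs over the particles of $\Omega$. The mean value property shows that the map $u\mapsto\xi_\Omega$ has norm at most an absolute constant $C_1$.

Let $\iota$ be the restriction map from $\mathcal H(\Omega)$ to $\bigoplus_\alpha\mathcal H(\Omega_\alpha)$. On a subdomain of level $l$ with center $y$, we have $|h|^2\le C(R_l')^{-3}\|h\|^2_{B(y,R_l')}$. These balls overlap at most 120 times at each level, so

$$\|\iota\|^2\le C\sum_l(R_l/R_l')^3\le1/16. \tag{10}$$

With $\xi=(\xi_{\Omega_\alpha})_\alpha$, we have $\xi_\Omega=\xi_{\rm core}+\iota^*\xi$.

**Inductive claim.** Restrict Eq. (9) to the particles of a domain $\Omega$. Multiply it by $\exp\frac12\langle\xi_\Omega,W\xi_\Omega\rangle$, where $W$ is any symmetric operator with $\|W\|\le20\beta$. We claim that, in every applied field,

$$\|{\rm Cov}(\xi_\Omega,(g,u))\|\le\chi\|g\|. \tag{11}$$

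Assume this for all levels below $n$. At level 0 there are no subdomains, and the argument below needs no such assumption.

**Fixed core.** The subdomains are disjoint and $G$ is harmonic away from the origin. Their mutual dipolar interaction is therefore exactly $\frac12\beta\langle\xi,G_{\rm off}\xi\rangle$. Here $G_{\rm off}$ is $G-\sum_\alpha1_{\Omega_\alpha}G1_{\Omega_\alpha}$, compressed to the harmonic spaces and acting on each member of a pair. By Eq. (1), $\|G_{\rm off}\|\le16\pi/3$.

Give each subdomain the operator $W_\alpha=-20\beta$. The subdomains are then coupled by

$$M=\beta G_{\rm off}+\iota W\iota^*+20\beta,\qquad 0\le M\le40\beta,$$

and the fixed core acts on them as an applied field. Since $\beta\chi$ is small, Lemma 4 applies with $\omega=1$. By Eq. (10), the covariance at fixed core contributes at most $\chi\|g\|/2$ to Eq. (11).

**Changing the core.** Let $\omega(x)=r_n+{\rm dist}(x,Y_n\cap\Omega)$. It varies by at most a factor of 2 on each subdomain, so we may replace it by a constant there.

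The operator $\omega G\omega^{-1}-G$ has a kernel bounded by $C|x-y|^{-2}/\omega(y)$. It is bounded on $L^2$ by the dual form of Hardy's inequality,

$$\left\||x|^{-2}*(f/|x|)\right\|_{\mathbb R^3}\le C\|f\|_{\mathbb R^3},$$

applied at each of the at most 120 centers and their neighboring periodic images. Hence $\|\omega G_{\rm off}\omega^{-1}\|\le C$.

A function harmonic in $\Omega$ is bounded by $CR_n^{-3/2}\|h\|_\Omega$ within $R_n/2$ of a center. This gives $\|\omega^{-1}\iota\|\le C/R_n$. Since also $\|\omega\iota\|\le CR_n$, we obtain $\|\omega M\omega^{-1}\|\le C\beta$. The weighted form of Lemma 4 is thus available.

The core occupies at most $C\ell_n^3$ cells. A change of its spins alters $\xi_{\rm core}$ by at most $C\ell_n^3R_n^{-3/2}$. It alters the direct dipolar field by at most $C\beta\ell_n^3$, and by at most $C\beta\ell_n^3\omega^{-3}$ where $\omega>4r_n$. Including the field transmitted by $W$, the total change $g_c$ obeys

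$$\|\omega g_c\|\le C\beta\ell_n^6\le\ell_n^7 .$$

By Lemma 4 and the bound on $\|\omega^{-1}\iota\|$, the conditional mean of $\xi_\Omega$ changes by at most $C\ell_n^7/R_n$. Taking $V=C\ell_n^3$, the conditional mean of $u$ changes by at most $C\ell_n^{10}$. The covariance of the conditional means is therefore at most

$$C\ell_n^{17}R_n^{-1}\|g\|\le\chi\|g\|/2 .$$

Adding the two contributions proves Eq. (11).

Finally, apply the fixed-core argument to $\Omega_*$, with no core, $W=0$, and the maximal domains as blocks. Testing against the pair $(0,h)$ gives the lemma. ∎

## VI. Thermal and Frozen Fluctuations of the Polarization

Let $\lambda_X$ be the distribution of $\hat s$ given $X$. Its mean excess free energy, in units of $k_BT$, is

$$\Sigma=\mathbb E\,{\rm KL}(\lambda_X\|\pi_X)\ge0 .$$

We now bound the fluctuations of the islands in terms of $\Sigma$. The test function is allowed to depend on the configuration, at a price set by the information it carries.

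**Lemma 6.** *Let $Z$ be a random variable, defined jointly with $(X,s)$, that determines $\Gamma$ and a function $h$ harmonic in $U_1$. Put $I=I(Z;X,\hat s)$. Then*

$$\mathbb E\,(v,h(X))\le\theta\left(\mathbb E\|h\|_{U_1}^2\right)^{1/2}\left(\Sigma+I+\mathbb E|\Gamma|\right)^{1/2},\qquad \theta^2=C/\ell_0 .$$

*Proof.* **A second sample.** Talagrand's inequality [13] states that any distribution can be coupled to the standard Gaussian so that the mean squared Euclidean distance is at most twice the relative entropy, in any dimension. The normal distribution function is a contraction, so the same holds for a product of uniform distributions on unit intervals.

Apply this to the distribution of $X$ given $Z$. We obtain positions $X'$, distributed like $X$ and independent of $Z$, with

$$\mathbb E\|X-X'\|^2\le2I. \tag{12}$$

Draw a fresh Gibbs configuration at $X'$. Let $\hat s'$ be its island part, and put $\eta'=(1-\hat s')/2$. This whole second sample is independent of $Z$.

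Given $(Z,X,X')$, compare the distribution of $(\hat s,\hat s')$ with $\pi_X\otimes\pi_{X'}$. The mean relative entropy is

$$2\Sigma+I(Z;\hat s\,|\,X)\le2\Sigma+I. \tag{13}$$

Set $u=(\hat s-\hat s')/2$ and $S=\hat s+\hat s'$. Then

$$(v,h(X))=(v,h(X)-h(X'))+(\zeta(\eta'-\epsilon),h(X'))-(\zeta u,h(X')). \tag{14}$$

We bound the three terms in turn, writing $\|h\|$ for $\|h\|_{U_1}$.

**First term.** The vector $\eta$ is supported farther than $d_0/2$ from $\Gamma$, and $\epsilon\le1/\ell_0$. Apply the gradient estimate for harmonic functions on balls of radius $\ell_0$ for $\eta$, and of radius 1 for $\epsilon\zeta$. The first term is then at most $C\ell_0^{-1}\|h\|\,\|X-X'\|$.

**Second term.** Given $Z$, its mean is $\int h\;\phi*(\zeta\bar v)$, where

$$\bar v=\mathbb E\,\rho^{-1}\sum_i(\eta_i'-\epsilon)\,\delta_{x_i'}$$

and $\delta_x$ is a point mass. This measure is periodic. In each cell it has zero total mass and total variation at most $2\epsilon$. Thus $\phi*\bar v=\nabla^2p$ for a periodic function $p$ with $|p|\le C\epsilon$.

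Insert a smooth cutoff that vanishes within distance 7 of $\Gamma$ and equals 1 beyond distance 8. Integrate the cut-off part by parts twice. Since $h$ is harmonic, only the layer within distance 8 of $\Gamma$ contributes to either part. The mean is therefore at most $C\epsilon\|h\|\,|\Gamma|^{1/2}$.

**Third term.** We have $u_i=\pm1$ where $S_i=0$, and $u_i=0$ elsewhere. Consider the sparse families of cell centers whose balls $B(y,R_n')$ all lie in $U_1$. Choose one whose balls $B(y,r_n)$ contain the cells of as many particles with $S_i=0$ as possible. Make this choice a function of $(S,\Gamma)$ alone. Let $u_{\rm out}$ be the part of $u$ left uncovered.

By Lemma 1, one admissible family consists of all centers of the first sample, together with those level-$n$ centers of the second sample that are farther than $2R_n'$ from $\Gamma$. The second sample is independent of $\Gamma$, and its distribution is invariant under cell translations. A given cell lies in one of its level-$n$ islands with probability at most $C(\ell_n/d_n)^3$. Consequently,

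$$\mathbb E\|u_{\rm out}\|^2\le C\sum_n\left(\frac{r_nR_n'\ell_n}{d_n}\right)^3\mathbb E|\Gamma|\le\ell_0^{-1}\,\mathbb E|\Gamma|. \tag{15}$$

The uncovered spins contribute at most $C\|h\|\,\|u_{\rm out}\|$ to Eq. (14).

Now condition $\pi_X\otimes\pi_{X'}$ on $S$ and $u_{\rm out}$. The covered spins have exactly the weight (9), with

$$g_0=\tfrac12\beta(J-J')S+\beta(J+J')u_{\rm out}.$$

The gradient of $J$ is absolutely integrable by Eq. (3). Hence

$$\|g_0\|\le C\beta\left(\|X-X'\|+\|u_{\rm out}\|\right).$$

Let $O$ be the contribution of the covered spins to $(u,h(X'))$. When $g_0=0$, its mean vanishes by symmetry. Switching on $g_0$ gradually and using Lemma 5, we find that its mean is at most $\chi\|h\|\|g_0\|$ in magnitude.

Lemma 5 also bounds the variance of $O$ by $C\chi\|h\|^2$ in every applied field. The logarithm of its centered moment generating function at argument $z$ is thus at most $C\chi\|h\|^2z^2$. By the Gibbs variational inequality, passing to another distribution shifts the mean of $O$ by at most $C\|h\|(\chi\,{\rm KL})^{1/2}$.

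We apply this to the actual conditional distribution of the covered spins. By the chain rule, its mean relative entropy is bounded by Eq. (13). Equations (12) and (15), the inequality $\beta\chi\le\chi^{1/2}$ and the Schwarz inequality complete the proof. ∎

**Lemma 7.** $\quad\mathbb E\|w\|_U^2\le C\ell_0^{-1}\left(1+\Sigma+\mathbb E\mathcal N\right).$

*Proof.* Let $(e_j)$ be an orthonormal basis of the harmonic functions in $L^2(U)$. Put $\Xi=\sum_j\gamma_je_j$, with independent standard Gaussians $\gamma_j$. The mean value property gives

$$\sum_je_j(x)^2\le C\,[\min\{{\rm dist}(x,\Gamma),L\}]^{-3}.$$

The volume within distance $r$ of $\Gamma$ is at most $Cr^3\mathcal N_r$. Hence $\Xi$ converges in $L^2(U_1)$, with mean squared norm at most $C(1+\mathcal N)$.

Take $h=w+\theta\,\Xi$ on $U_1$, and $Z=(\Gamma,h)$. Write $Y=\mathbb E\|w\|_U^2$ and $A=1+\Sigma+\mathbb E\mathcal N$. Then

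$$\mathbb E\,(v,h(X))=Y,\qquad \mathbb E\|h\|^2_{U_1}\le Y+C\theta^2A,\qquad I\le H(\Gamma)+\frac{Y}{2\theta^2}.$$

The last term is the relative entropy of a Gaussian shifted by $w$. Lemma 6 and Eq. (5) now give

$$Y^2\le(Y+C\theta^2A)\left(\tfrac12Y+C\theta^2A\right),$$

which implies $Y\le C\theta^2A$. ∎

## VII. Free Energy Balance: Proof of the Theorem

Since $\pi_X$ is the Gibbs distribution and $s$ is determined by $(t,\hat s)$,

$$\Sigma+\beta\,\mathbb E[\mathcal E(s)-\mathcal E(\hat s)]=H(s|X)-H(\hat s|X)\le H(t). \tag{16}$$

**Entropy of the walls.** If $\Gamma$ is not empty, $t$ is determined by its spins in $\Gamma$. If $\Gamma$ is empty, $t$ is one of the two constant configurations. At fixed $\Gamma$ it follows that

$$\sum_t\rho^{-N_{\min}}\le2\left[2(1+1/\rho)^\rho\right]^{|\Gamma|}\le2(2e)^{|\Gamma|}.$$

Thus $H(t|\Gamma)\le\ln2+2\,\mathbb E|\Gamma|+(\ln\rho)\,\mathbb EN_{\min}$. With Eqs. (4), (5) and (8),

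$$H(t)+\mathbb E\mathcal N\le C+C\rho\,(\ln\beta)\,\mathbb E\mathcal D. \tag{17}$$

**Irregular cells.** Walls may seek out irregular cells, but their entropy limits how well they can do so. Let $m=\lceil2\log_2\ln\beta\rceil$. Take the occupied dyadic cubes whose side lies in $[\ell_m,2\ell_m)$, and let $\Lambda$ be the set of cells within $\ell_m$ of them. It contains all the cells counted by $N_{\rm irr}$. By Lemma 1 and the remark following Eq. (5),

$$|\Lambda|\le C\ell_m^3|\Gamma|,\qquad H(\Lambda)\le C+\frac{C\,\mathbb E|\Gamma|}{\ln\beta}.$$

Apply the Gibbs variational inequality to the distribution of $X$ given $\Lambda$. With Eq. (6) and $I(\Lambda;X)\le H(\Lambda)$, this gives

$$c_1\rho\,\mathbb EN_{\rm irr}\le H(\Lambda)+e^{-c_1\rho}\,\mathbb E|\Lambda| .$$

In the temperature range of part (a), $\ln\ell_m\le C(\ln\beta)^{11}\le C\rho^{11/12}$. Using Eq. (8), we find

$$\mathbb EN_{\rm irr}\le C/\rho+o(1)\,\mathbb E\mathcal D. \tag{18}$$

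Here $o(1)$ tends to zero as $\rho\to\infty$, uniformly in $L$ and over that temperature range.

**Part (a).** Insert Lemmas 3 and 7 and Eqs. (17) and (18) into Eq. (16). Since $\beta/\ell_0=\beta^{-9}$, the result is

$$(1-C\beta^{-9})\,\Sigma+\left[(c-o(1))\beta-C\rho\ln\beta\right]\mathbb E\mathcal D\le C+C\beta/\rho .$$

If $T_{\rm MF}/T\ge C_0\ln\rho$ with $C_0$ large, the square bracket is at least $c\beta/2$. Since $\Sigma\ge0$, we obtain $\mathbb E\mathcal D\le C/\rho$. By Eq. (8),

$$\mathbb E|\Gamma|\le C$$

uniformly in $L$.

A nonempty $\Gamma$ has at least $60^{n_*}$ cells, and $n_*\to\infty$ with $L$. Hence $\Gamma$ is empty with probability tending to one. In that case $s=\pm\hat s$, and Lemma 1 gives

$$P\ge1-2\beta^{-10}\ge1-\rho^{-10}.$$

**Part (b).** Apply Lemma 4 with single spins as blocks, $\xi=s$, $\chi=1/\rho$ and $M=\beta(J+\|J\|)$. The added diagonal term is constant for Ising spins. The hypothesis holds when $\beta/\rho$ is small, that is, for $T\ge C_0T_{\rm MF}$. Taking $g=1$ gives ${\rm Var}(\sum_is_i)\le2N$, and the mean vanishes by symmetry. ∎

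## VIII. Summary and Conclusions

We have proved that a randomly frozen system of Ising dipoles has a ferroelectric phase at finite density and nonzero temperature. Its pair distribution function is within $1/\rho$ of unity at all separations, and the full long-range interaction is retained. The highest temperature at which it is ordered lies between $T_{\rm MF}/(C_0\ln\rho)$ and $C_0T_{\rm MF}$. For this class of systems, the conclusion drawn from mean field theory [2] and finite samples [4,5] therefore holds in the thermodynamic limit.

The proof also supports the interpretation proposed in Ref. [4]. The structure-independent part of the energy gives a domain wall a positive cost. The structure-dependent corrections, including those carried over long distances by thermal excitations, are too weak to cancel it.

The lower temperature limit in part (a) was used only to control irregular cells. Suppose the particle number is also fixed, at its mean value, in subcubes of diameter at most $a$. Then every cell is regular, and the same proof gives order for all $0<T\le T_{\rm MF}/(C_0\ln\rho)$.

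The result has definite limits. The cores overlap strongly and the constants have not been evaluated, so the theorem does not reach the particular soft-sphere state $\rho^*=0.8$ simulated in Ref. [4]. The threshold density depends on the ratio of cell size to core size, so the completely unconstrained Poisson gas is not covered. Finally, the separation into islands and walls requires discrete orientations, and we make no claim about XY or XYZ dipoles.

## References

[1] D. Wei and G. N. Patey, Phys. Rev. Lett. **68**, 2043 (1992).

[2] H. Zhang and M. Widom, Phys. Rev. B **51**, 8951 (1995).

[3] B. E. Vugmeister and H. Rabitz, J. Stat. Phys. **88**, 471 (1997).

[4] G. Ayton, M. J. P. Gingras and G. N. Patey, "Ferroelectric and Dipolar Glass Phases of Non-Crystalline Systems," arXiv:cond-mat/9702102; see also Phys. Rev. Lett. **75**, 2360 (1995).

[5] J. J. Alonso, B. Allés, J. G. Malherbe and V. Russier, arXiv:2307.10047.

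[6] S. Banerjee, R. B. Griffiths and M. Widom, J. Stat. Phys. **93**, 109 (1998); Y. Jiang, Z. Qiu, J. Liu, H. Hao and X.-Y. Zhang, arXiv:2612.10503.

[7] J. Fröhlich and T. Spencer, J. Stat. Phys. **24**, 617 (1981); A. Giuliani, arXiv:0803.3576.

[8] A. Daletskii, Yu. Kondratiev, Yu. Kozitsky and T. Pasurek, arXiv:1303.0761.

[9] J. Ding and Z. Zhuang, arXiv:2110.04531; L. Affonso, R. Bissacot and J. Maia, arXiv:2307.14150.

[10] J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982).

[11] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974).

[12] R. Bauerschmidt and T. Bodineau, J. Funct. Anal. **276**, 2582 (2019).

[13] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996).

[14] A. Bovier and M. Zahradník, arXiv:cond-mat/9605032.
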